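# $c=1$ Matrix Models: Kontsevich-Penner Integrals at Every Radius and the Exact S-Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Kontsevich-Penner (KP) matrix model for the $c=1$ string at every radius $R$ and prove its equivalence to the Normal Matrix Model (NMM). Such a model was previously known only at $R=1$. Its measure is the volume form of the metric $\mathrm{tr}\,dY\,dY^{1/R}$ on positive matrices, and we show that no other positive scale-covariant measure works. The model survives the limit $R\to\infty$. There it becomes a matrix integral of finite rank which converges absolutely at the physical cosmological constant. We prove that this integral generates the real-time free-fermion S-matrix of the non-compact string, exactly in the string coupling. We also show that determinant operators in the NMM lead, at finite rank, to a dual KP model.

## 1. Introduction

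The tachyon amplitudes of the $c=1$ string are computed by the free fermions of Matrix Quantum Mechanics (MQM). For a non-compact time direction they form the S-matrix of Moore, Plesser and Ramgoolam [1]. On a Euclidean circle of radius $R$ they assemble into a Toda $\tau$-function [2]. Two models of constant matrices reproduce this $\tau$-function: the Kontsevich-Penner model of Imbimbo and Mukhi [3], at the selfdual radius $R=1$, and the Normal Matrix Model of Alexandrov, Kazakov and Kostov [4], at any finite radius.

Mukherjee and Mukhi [5] related the two models directly at $R=1$. They interpreted the result as open-closed duality, with the external matrix of the KP model supplying the open string parameters. For $R\neq1$ they arrived at an eigenvalue integral containing $\sum_i(m_ia_i)^R$, and concluded that it does not come from a matrix model. The restriction of Kontsevich-type models to $R=1$ is also stated in Refs. [2,4], and other work on this duality uses the KP model at that radius [6,7,8].

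The non-compact string is further out of reach, since the NMM has no simple limit as $R\to\infty$ [9]. Recently Collier, Eberhardt and Rodriguez [10] described its perturbative S-matrix by a double-scaled matrix integral, specified through a spectral curve. To our knowledge no Kontsevich-type integral is known for this S-matrix.

Here we remove both restrictions. In §3 we define a Hermitian matrix model for every $0<R\le\infty$, with the usual linear coupling to an external matrix. In §4 we prove that it is equivalent to the NMM at every finite radius, and that its measure is unique in a natural class. In §5 we treat determinant operators, which in Ref. [5] could be related to a KP model only when their number was infinite.

Our strongest result, Eq. (6.4), concerns $R=\infty$. It expresses the correlators of a convergent matrix integral, of any finite rank, as a convergent series in the non-compact amplitudes. It holds for real energies and real cosmological constant, with no double-scaling limit and no genus expansion. The amplitudes that appear are those of the non-perturbative completion proposed by Balthazar, Rodriguez and Yin [11], and we show that each can be recovered from the matrix integrals.

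Several ingredients are known in other settings. Treating branes as fermions that undergo a Fourier transform gives the $R=1$ model [6]. Integral transforms of half-densities were used for $p$-$q$ duality by Kharchev and Marshakov [12], and appear as formal Gaussian integrals in the theory of the $x$-$y$ swap [13]. When the external matrix is the identity, our eigenvalue density is a Muttalib-Borodin ensemble [14], whose limiting case arises from triangular random matrices [15]. Kieburg and Kösters [16] related such ensembles to densities of normal-matrix form. The character expansions we use are standard [17], and other matrix integrals for hypergeometric $\tau$-functions, with different classes of weights, are given in Refs. [18,19]. We take the identification of free-fermion amplitudes with string amplitudes from the literature.

## 2. Normal Matrix Model

Throughout, $\Delta(x)=\prod_{i<j}(x_i-x_j)$, and $\nu\ne0$ is a complex number with $\mathrm{Re}\,\nu\geq0$. Its physical value is $\nu=-i\mu$, where $\mu$ is the cosmological constant. In terms of eigenvalues, the NMM of rank $N$ is [4]:

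$$
\mathcal Z^{(N)}_{NMM}(t,\bar t)=\int\prod_{i=1}^N d^2z_i\;|\Delta(z)|^2\prod_{i=1}^N w(|z_i|^2)\,e^{-\nu\sum_{k\ge1}(t_kz_i^k+\bar t_k\bar z_i^k)},\qquad
w(m)=m^{R\nu-N+\frac{R-1}{2}}e^{-\nu m^R}. \tag{2.1}
$$

We regard this as a power series in the couplings. Its coefficients converge for large $\mathrm{Re}\,\nu$ and are continued from there. We will need the following properties.

(i) Put $u_k=-\nu t_k$ and $\bar u_k=-\nu\bar t_k$. For a partition $\kappa$, let $\chi_\kappa(X)$ be the Schur polynomial in the eigenvalues of $X$, and define $\chi_\kappa[u]$ by

$$
\exp\sum_k u_k\,\mathrm{tr}X^k=\sum_\kappa\chi_\kappa[u]\,\chi_\kappa(X). \tag{2.2}
$$

We also define

$$
\rho(s)=\nu^{-s}\,\Gamma(\nu+\tfrac12+s),\qquad
\sigma_i=\frac{\kappa_i-i+\frac12}{R},\qquad
\sigma_i^0=\frac{\frac12-i}{R},\qquad
r_\kappa=\prod_i\frac{\rho(\sigma_i)}{\rho(\sigma_i^0)}. \tag{2.3}
$$

Now $\Delta(z)\chi_\kappa(z)=\det(z_j^{\kappa_i+N-i})$, and distinct monomials are orthogonal under the angular integrals. The radial integrals are $\int_0^\infty m^{\kappa_i+N-i}w(m)\,dm=R^{-1}\nu^{-\nu-1/2}\rho(\sigma_i)$. Hence

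$$
\mathcal Z^{(N)}_{NMM}=N!\Big(\frac\pi R\Big)^N\nu^{-N(\nu+\frac12)}\prod_{i=1}^N\rho(\sigma_i^0)\sum_{\kappa\text{ with }\le N\text{ rows}}r_\kappa\,\chi_\kappa[u]\,\chi_\kappa[\bar u]. \tag{2.4}
$$

(ii) The unrestricted sum

$$
\tau(u,\bar u)=\sum_\kappa r_\kappa\,\chi_\kappa[u]\,\chi_\kappa[\bar u] \tag{2.5}
$$

is the normalised generating function of tachyon correlators at radius $R$ [2,4].

(iii) Consider fermions with one-particle states $e_s$, $s\in(\mathbb Z+\frac12)/R$. The vacuum fills $s<0$, and the state $|\kappa\rangle$ fills the levels $\sigma_i$. Write $\hat O$ for the normal-ordered bilinear associated to a one-particle operator $O$. For $p,q\in\mathbb N/R$ define

$$
E_p\,e_s=e_{s+p},\qquad W_q\,e_s=g_q(s)\,e_{s-q},\qquad g_q(s)=\frac{\rho(s)}{\rho(s-q)}. \tag{2.6}
$$

Here we take $\mathrm{Im}\,\nu\neq0$, so that $\rho$ is finite and nonzero on the real line. By bosonisation, $\exp(\sum_k u_k\hat E_{k/R})|0\rangle=\sum_\kappa\chi_\kappa[u]\,|\kappa\rangle$. If $S|\kappa\rangle=r_\kappa|\kappa\rangle$, then $\hat W_q=S^{-1}\hat E_q^\dagger S$. Therefore

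$$
\tau(u,\bar u)=\langle0|\,e^{\sum_k\bar u_k\hat W_{k/R}}\,e^{\sum_ku_k\hat E_{k/R}}\,|0\rangle . \tag{2.7}
$$

The derivatives of $\log\tau$ at the origin are $R$ times the connected amplitudes

$$
\mathcal A_R(p|q)=\frac1R\,\langle0|\hat W_{q_1}\cdots\hat W_{q_\ell}\,\hat E_{p_1}\cdots\hat E_{p_m}|0\rangle_c . \tag{2.8}
$$

These vanish unless $\sum_ip_i=\sum_jq_j$. We call the common value $Q$.

(iv) By Wick's theorem, a connected correlator of $k\geq2$ bilinears is a sum of $(k-1)!$ single fermion loops:

$$
\langle\hat O_1\cdots\hat O_k\rangle_c=-\sum_{(1\,b_2\cdots b_k)}\mathrm{Tr}\big(O_1P_{1b_2}O_{b_2}P_{b_2b_3}\cdots O_{b_k}P_{b_k1}\big). \tag{2.9}
$$

The sum is over cyclic orderings. We have $P_{ab}=P_+$ for $a<b$ and $P_{ab}=-P_-$ for $a>b$, where $P_\pm$ projects on $\pm s>0$. Every loop contains both projectors. In Eq. (2.8) the total rise in level around a loop is $Q$, so only levels in $[-Q,Q]$ contribute.

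## 3. The Kontsevich-Penner model at radius $R$

Let $f(y)=R(y^{1/R}-1)$, with $f(y)=\log y$ at $R=\infty$. For an $n\times n$ matrix $Y$ with eigenvalues $y_i$, set

$$
J(Y)=\prod_{i,j=1}^n\frac{f(y_i)-f(y_j)}{y_i-y_j},\qquad
J(Y)^{1/2}=\frac{\Delta(f(y))}{\Delta(y)}\,(\det Y)^{\frac1{2R}-\frac12}, \tag{3.1}
$$

where the factors with $i=j$ are $f'(y_i)$. Given a positive Hermitian matrix $\Lambda$, our model is

$$
\boxed{\;\mathcal Z^{(n)}_{KP}(\Lambda,\bar t)=\frac{(\det\Lambda)^\nu}{J(\Lambda)^{1/2}}\int dY\,J(Y)^{1/2}\,
e^{\mathrm{tr}\left(-\nu\Lambda Y+(\nu-\frac nR)\log Y-\nu\sum_k\bar t_kY^{k/R}\right)}\;} \tag{3.2}
$$

The integral runs over $Y=X/\nu$ with $X$ positive Hermitian, and $dY$ is the flat measure. Powers are defined by $Y^p=\nu^{-p}X^p$. We write $\langle\,\cdot\,\rangle_\Lambda$ for the normalised average at $\bar t=0$. The remaining couplings are encoded by the Kontsevich-Miwa (KM) transform:

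$$
t_k=-\frac1{\nu k}\,\mathrm{tr}A^{-k},\qquad A=\Lambda^{1/R}. \tag{3.3}
$$

We list some properties of this model.

(i) At $R=1$ we have $J=1$, and Eq. (3.2) is the model of Ref. [3].

(ii) $J$ is the Jacobian of the matrix map $Y\mapsto f(Y)$. Thus $J^{1/2}dY$ is the volume form of the metric $\mathrm{tr}\,dY\,df(Y)$. At $R=\infty$ this is the Bogoliubov-Kubo-Mori metric.

(iii) One auxiliary Hermitian matrix $H$ turns the action into a single trace. For $\nu>0$, Gaussian integration in the eigenbasis of $Y$ gives

$$
J(Y)^{1/2}\propto\int dH\,\exp\Big(-\sum_{i,j}|H_{ij}|^2\frac{y_i-y_j}{f(y_i)-f(y_j)}\Big). \tag{3.4}
$$

With $M=Y^{1/R}$, the sum in the exponent equals $R^{-1}\partial_\epsilon\,\mathrm{tr}\,H(M+\epsilon H)^R$ at $\epsilon=0$. This is a polynomial in $H$ and $M$ for integer $R$. At $R=\infty$ it is $\int_0^1dx\;\mathrm{tr}\,HY^xHY^{1-x}$.

(iv) Let $x_i$ be the eigenvalues of $X$. At $\bar t=0$ the modulus of the integrand, including the Weyl factor $\Delta(x)^2$, is at most a constant times

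$$
|\Delta(x)\,\Delta(f(x))|\,\prod_i x_i^{\mathrm{Re}\,\nu-\frac12-\frac{n-1/2}{R}}\,e^{-\lambda_{\min}x_i}, \tag{3.5}
$$

where $\lambda_{\min}$ is the smallest eigenvalue of $\Lambda$. So all coefficients in $\bar t$ converge absolutely if

$$
\mathrm{Re}\,\nu+\tfrac12>\frac{n-\frac12}{R}. \tag{3.6}
$$

At the physical value of $\nu$ this holds for $R>2n-1$. At $R=\infty$ it holds for every rank.

(v) The measure is homogeneous under $Y\to cY$. This scaling symmetry implements momentum conservation, as it does at $R=1$.

## 4. Equivalence of the matrix models

In this section $R$ is finite and Eq. (3.6) is assumed. We will prove that for every partition $\kappa$ with at most $n$ rows,

$$
\big\langle\chi_\kappa(Y^{1/R})\big\rangle_\Lambda=r_\kappa\,\chi_\kappa(A^{-1}). \tag{4.1}
$$

### 4.1 $n=1$ case

For $1\times1$ matrices, with $\Lambda=\lambda=a^R$, the weight is $y^{\nu-\frac12-\frac1{2R}}e^{-\nu\lambda y}$. We use

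$$
\int dy\;y^{\nu-\frac12+s}\,e^{-\nu\lambda y}=\nu^{-\nu-\frac12}\,\lambda^{-\nu-\frac12-s}\,\rho(s). \tag{4.2}
$$

It gives $\langle y^{k/R}\rangle=a^{-k}\rho(\frac{k-1/2}{R})/\rho(-\frac1{2R})$, which is Eq. (4.1).

This case shows how to proceed. In the variables $y_i=m_i^R$ and $\lambda_i=a_i^R$, the term $\sum_i(m_ia_i)^R$ of Ref. [5] is bilinear, which is the form produced by a unitary integral. What fails to match at higher rank is the Vandermonde determinant, which is $\Delta(m)$ rather than $\Delta(y)$. The factor $J^{1/2}$ converts one into the other.

### 4.2 General case

Assume first that the eigenvalues $\lambda_i=a_i^R$ of $\Lambda$ are distinct. For an invariant function $F$, the Weyl and Harish-Chandra-Itzykson-Zuber formulae [20] give

$$
\int dY\,F(Y)\,e^{-\nu\,\mathrm{tr}\Lambda Y}=\frac{(\pi/\nu)^{n(n-1)/2}}{\Delta(-\lambda)}\int d^ny\;\Delta(y)\,F(y)\,e^{-\nu\sum_j\lambda_jy_j}. \tag{4.3}
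$$

By Eq. (3.1), $\Delta(y)J(Y)^{1/2}=R^{n(n-1)/2}\Delta(y^{1/R})\prod_jy_j^{\frac1{2R}-\frac12}$. The same identity holds for $\Lambda$, and the powers of $R$ cancel. Thus

$$
\mathcal Z^{(n)}_{KP}=\Big(\frac\pi\nu\Big)^{\frac{n(n-1)}2}\,\frac{\prod_j\lambda_j^{\nu+\frac12-\frac1{2R}}}{\Delta(-a)}
\int d^ny\;\Delta(y^{1/R})\prod_jy_j^{\nu-\frac12-\frac{n-1/2}{R}}\,e^{-\nu\lambda_jy_j-\nu\sum_k\bar t_ky_j^{k/R}}. \tag{4.4}
$$

On setting $y_j=m_j^R$ this becomes, up to a constant, the eigenvalue integral of §4.3 of Ref. [5]. (The exponent $\nu$ in the prefactor there should read $R\nu$.) That integral is therefore a matrix model at every radius.

Now set $\bar t=0$ and insert $\chi_\kappa(Y^{1/R})$. This replaces $\Delta(y^{1/R})$ by $\det\big(y_j^{(\kappa_i+n-i)/R}\big)$. Each $y_j$ appears in one column only, so the integrals can be done by Eq. (4.2), with $s=\sigma_i$ in row $i$. The result is

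$$
\Big(\frac\pi\nu\Big)^{\frac{n(n-1)}2}\nu^{-n(\nu+\frac12)}\prod_{i=1}^n\rho(\sigma_i)\;\frac{\det\big(a_j^{-(\kappa_i-i+1)}\big)}{\Delta(-a)}. \tag{4.5}
$$

Since $\Delta(-a)=\Delta(a^{-1})\prod_ja_j^{n-1}$, the last ratio is $\chi_\kappa(A^{-1})$. Dividing by the value at $\kappa=\emptyset$, which is nonzero and independent of $\Lambda$, proves Eq. (4.1). Coinciding eigenvalues follow by continuity.

Under the KM transform, $\chi_\kappa[u]=\chi_\kappa(A^{-1})$, and this vanishes when $\kappa$ has more than $n$ rows. Combining Eqs. (2.2), (2.4) and (4.1), we conclude that for every finite $R$ and every $N\geq n$,

$$
\boxed{\;\frac{\mathcal Z^{(n)}_{KP}(\Lambda,\bar t)}{\mathcal Z^{(n)}_{KP}(\Lambda,0)}=\frac{\mathcal Z^{(N)}_{NMM}(t,\bar t)}{\mathcal Z^{(N)}_{NMM}(0,0)}=\tau(u,\bar u)\;} \tag{4.6}
$$

as power series in $\bar t$. For $N=n$ the unnormalised partition functions also agree, up to the elementary factor $n!\,(\pi/R)^n(\nu/\pi)^{n(n-1)/2}$. Since $t_1,\dots,t_n$ are independent functions of $\Lambda$, every correlator of total momentum $Q\le n/R$ is obtained at rank $n$.

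### 4.3 Radius dependence

One may ask whether a simpler measure would have served. Take $\nu>0$. Consider any nonzero positive $U(n)$-invariant measure on positive matrices which is homogeneous under $Y\to cY$, and for which $e^{-\nu\,\mathrm{tr}Y}$ is integrable. We claim that if its averages satisfy Eq. (4.1) at $\Lambda=1$, then it is proportional to $J^{1/2}(\det Y)^{\nu-n/R}dY$.

Write $Y=x\hat Y$ with $\mathrm{tr}\,\hat Y=1$. By homogeneity, the measure is proportional to $x^{d-1}dx$, for some $d>0$, times a probability law for $\hat Y$. For a symmetric polynomial $P$, homogeneous of degree $k$ in the $y_i^{1/R}$,

$$
\langle P\rangle=\nu^{-k/R}\,\frac{\Gamma(d+k/R)}{\Gamma(d)}\;\mathbb E\,P(\hat Y). \tag{4.7}
$$

Suppose two such measures, with $d\le d'$, give the same averages. By the Stone-Weierstrass theorem, these polynomials determine any law of unordered eigenvalues in $[0,1]^n$. So if $d=d'$, the measures are proportional.

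If $d<d'$, Eq. (4.7) gives $\mathbb E\,P(\hat Y')=\mathbb E\,P(b\hat Y)$, where $b$ is an independent $\mathrm{Beta}(d,d'-d)$ variable. Then $\hat Y'$ and $b\hat Y$ have the same spectral law. This is impossible, because their traces are $1$ and $b<1$. Our own measure belongs to the class, so the claim follows.

A density of the form $e^{-\mathrm{tr}V(Y)}$ has vanishing mixed logarithmic derivatives in the eigenvalues. For $n\geq2$ we find instead

$$
\lim_{y_1,y_2\to y}\partial_{y_1}\partial_{y_2}\log J^{1/2}=\frac{1-R^{-2}}{12\,y^2}. \tag{4.8}
$$

So within this class, a single-trace action for $Y$ alone exists only at $R=1$. This is the precise sense in which the selfdual radius is special.

## 5. Loop operators in the NMM

Expanded in powers of $Z$, the operator $\prod_{j=1}^n\det(1-Z/a_j)^{-1}$ switches on the couplings (3.3). Eq. (4.6) therefore says that $n$ inverse determinants produce the KP model of rank $n$, at every radius.

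The expansion in $Z$ is necessary here. For $N=n=1$ and $k\ge0$, the angular average of $\bar z^k/(1-z/a)$ equals $(|z|^2/a)^k$ when $|z|<a$, and zero when $|z|>a$. Inserting the unexpanded function thus gives the KP integral cut off at $y=\lambda$. For $\nu>0$ the omitted tail is of order $e^{-\nu\lambda^2}$, up to powers of $\lambda$.

Determinants are polynomials and have no such subtlety. We now show that they too give a KP model at finite $n$.

Define $\tilde{\mathcal Z}^{(n)}_{KP}$ by reversing the sign of $\nu$ in the integrand and prefactor of Eq. (3.2). Integrate over $Y=U\,\mathrm{diag}(y)\,U^\dagger$ with measure $\Delta(y)^2d^ny\,dU$, each $\nu y_i$ running along a Hankel contour around the negative real axis. The contour avoids the origin, so the coefficients in $\bar t$ converge without the condition (3.6).

The computation of §4.2 goes through, with Eq. (4.2) replaced by Hankel's formula:

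$$
\oint\frac{dy}{2\pi i}\;y^{-\nu-\frac12+s}\,e^{\nu\lambda y}=\frac{\nu^{\nu-\frac12}\,\lambda^{\nu-\frac12-s}}{\rho(-s)}. \tag{5.1}
$$

Hence Eq. (4.1) holds in the dual model with $\rho(s)$ replaced by $1/\rho(-s)$. To identify the result, write

$$
r_\kappa=\prod_{(i,j)\in\kappa}\frac{\rho\big((j-i+\frac12)/R\big)}{\rho\big((j-i-\frac12)/R\big)}. \tag{5.2}
$$

The replacement exchanges $i$ and $j$, so it turns $r_\kappa$ into $r_{\kappa'}$, where $\kappa'$ is the transposed partition. Therefore

$$
\frac{\tilde{\mathcal Z}^{(n)}_{KP}(\Lambda,\bar t)}{\tilde{\mathcal Z}^{(n)}_{KP}(\Lambda,0)}=\sum_\kappa r_{\kappa'}\,\chi_\kappa(A^{-1})\,\chi_\kappa[-\bar u]. \tag{5.3}
$$

On the NMM side, we use the dual Cauchy identity

$$
\prod_j\det(1-Z/a_j)=\sum_\kappa(-1)^{|\kappa|}\chi_\kappa(A^{-1})\chi_{\kappa'}(Z),
$$

together with $\chi_{\kappa'}[\bar u]=(-1)^{|\kappa|}\chi_\kappa[-\bar u]$. The orthogonality behind Eq. (2.4) then gives

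$$
\Big\langle\prod_{j=1}^n\det(1-Z/a_j)\Big\rangle^{(N)}_{t=0,\;\bar t}=\sum_{\kappa_1\le N}r_{\kappa'}\,\chi_\kappa(A^{-1})\,\chi_\kappa[-\bar u]. \tag{5.4}
$$

Eqs. (5.3) and (5.4) agree in all terms of total momentum at most $N/R$, and hence in every term as $N\to\infty$ with $n$ fixed. Determinants and inverse determinants thus lead to the same matrix integrand, with opposite signs of $\nu$. For related dualities at $R=1$, see Ref. [7].

## 6. The model at infinite radius

At $R=\infty$ the average in our model is

$$
\langle\mathcal O\rangle_\Lambda\propto\int_{X>0}dX\;\frac{\Delta(\log x)}{\Delta(x)}\,(\det X)^{\nu-\frac12}\,e^{-\mathrm{tr}\Lambda X}\;\mathcal O(X/\nu). \tag{6.1}
$$

The operators $\mathrm{tr}\,Y^q$ are available for continuous $q$. The KM transform now has to encode a continuum of couplings, and the character expansion is no longer available. Throughout this section $\mathrm{Im}\,\nu\neq0$, which includes the physical case.

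### 6.1 The S-matrix

Applying Eq. (2.9) to Eq. (2.8), we can write $\mathcal A_R=R^{-1}\sum_s\mathcal F(s;p,q)$, where $\mathcal F$ does not depend on $R$. Each of the finitely many terms in $\mathcal F$ is a smooth function times the indicator of an interval in $[-Q,Q]$. The endpoints of the interval depend continuously on the momenta.

These Riemann sums therefore converge, also when the lattice momenta vary with $R$ and tend to limits. The limit is the continuous function

$$
\mathcal A(p|q)=\int ds\,\mathcal F(s;p,q). \tag{6.2}
$$

This is the Euclidean amplitude of Ref. [1], with leg factors and the momentum $\delta$-function removed. It is a single fermion loop in which particles reflect with the factor $\rho$ and holes with $1/\rho$.

Let $\mathcal A^\zeta$ and $\mathcal A^\zeta_R$ denote the amplitudes with $\rho(s)$ replaced by $\rho(\zeta s)$. The real-time amplitudes correspond to $\zeta=\pm i$. Indeed, at $\nu=-i\mu$,

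$$
\rho(i\epsilon)=\mu^{-i\epsilon}e^{-\pi\epsilon/2}\,\Gamma(\tfrac12-i\mu+i\epsilon),\qquad
|\rho(i\epsilon)|^2=\frac{2\pi e^{-\pi\mu}}{1+e^{-2\pi(\mu-\epsilon)}}. \tag{6.3}
$$

Up to a constant and complex conjugation, this is the exact reflection amplitude of the inverted oscillator at energy $\epsilon$ above the Fermi level. Assigning it to particles and its inverse to holes is the prescription of Ref. [11].

We will prove the following. Let $\zeta\in\{1,i,-i\}$. For every rank $n$, every $\Lambda>0$ and all $q_1,\dots,q_\ell>0$ with sum $Q$,

$$
\boxed{\;\big\langle\mathrm{tr}\,Y^{\zeta q_1}\cdots\mathrm{tr}\,Y^{\zeta q_\ell}\big\rangle^c_\Lambda=\sum_{m=1}^\infty\frac1{m!}\int_{p_i>0}d^mp\;\delta\Big(\sum_ip_i-Q\Big)\,\mathcal A^\zeta(p|q)\prod_{i=1}^m\frac{\mathrm{tr}\,\Lambda^{-\zeta p_i}}{p_i}\;} \tag{6.4}
$$

where the superscript $c$ denotes the connected correlator. The matrix integrals and the series converge absolutely. Moreover, if $|\nu|>2Q$, the left side, known for all $n$ and $\Lambda$, determines every amplitude $\mathcal A^\zeta(p|q)$.

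### 6.2 A bound on the amplitudes

Two things must be controlled in Eq. (6.4): the poles at $p_i=0$ and the sum over $m$. Suppose the functions $g_j(s)=\rho(\zeta s)/\rho(\zeta(s-q_j))$ are holomorphic, and bounded by $K$, within distance $r$ of $[-Q,Q]$. We claim that

$$
|\mathcal A^\zeta_R(p|q)|\le C\,(m+\ell-1)!\;r^{-m}\prod_{i=1}^mp_i,\qquad C=2QK^\ell+rK. \tag{6.5}
$$

The bound is uniform in $R$, so it also holds for $\mathcal A^\zeta$.

Since $\langle0|\hat E_p=0$, we may commute all the $\hat E_p$ to the left. Put $D_pg(s)=g(s+p)-g(s)$. For a subset $I\subset\{1,\dots,m\}$, write $p_I=\sum_{i\in I}p_i$. The nested commutator of $W_{q_j}$ with the $E_{p_i}$, $i\in I$, is the operator

$$
W_j^I\,e_s=\Big(\prod_{i\in I}D_{p_i}\,g_j\Big)(s)\;e_{s+p_I-q_j}. \tag{6.6}
$$

The corresponding bilinears obey the same relation up to an additive constant. Each finite difference is an integral of a derivative. So if $[s,s+p_I]\subset[-Q,Q]$, Cauchy's estimate gives

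$$
\Big|\Big(\prod_{i\in I}D_{p_i}\,g_j\Big)(s)\Big|\le K\,|I|!\;r^{-|I|}\prod_{i\in I}p_i. \tag{6.7}
$$

For $\ell=1$, commute all the $\hat E_{p_i}$ except the first. This leaves

$$
\mathcal A^\zeta_R=\frac1R\sum_{0<s<p_1}\big(D_{p_2}\cdots D_{p_m}g_1\big)(s). \tag{6.8}
$$

The sum has $Rp_1$ terms, and Eq. (6.5) follows from Eq. (6.7).

For $\ell\geq2$, conjugate each $\hat W$ in Eq. (2.7) by $e^{\sum_ku_k\hat E_{k/R}}$ and differentiate $\log\tau$. Additive constants drop out of connected correlators of two or more operators. We obtain

$$
R\,\mathcal A^\zeta_R=\sum_{I_1\sqcup\dots\sqcup I_\ell=\{1,\dots,m\}}\big\langle\hat W_1^{I_1}\cdots\hat W_\ell^{I_\ell}\big\rangle_c\,, \tag{6.9}
$$

where the sets $I_j$ may be empty. By Eq. (2.9), each term is a sum of $(\ell-1)!$ loops.

Follow the level around a loop, letting it rise by $p_{I_j}$ and then fall by $q_j$ at vertex $j$. This closed path has total rise $Q$ and visits both signs, so it stays in $[-Q,Q]$. Thus Eq. (6.7) applies at every vertex, and there are at most $2RQ$ starting levels. Finally,

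$$
\sum_{I_1,\dots,I_\ell}\prod_j|I_j|!=\frac{(m+\ell-1)!}{(\ell-1)!},
$$

since both sides count the arrangements of $m$ objects in $\ell$ ordered lists. Multiplying these factors proves Eq. (6.5).

### 6.3 Derivation of the identity

We start with $\zeta=1$. Choose $R>2n-1$, so that Eq. (4.6) applies, and take $q_j\in\mathbb N/R$. The KM transform reads $u_k=\mathrm{tr}\,\Lambda^{-p}/(Rp)$ with $p=k/R$. Differentiating the logarithm of Eq. (4.6) with respect to $\bar u$ gives

$$
\Big\langle\prod_j\mathrm{tr}\,Y^{q_j}\Big\rangle^c_\Lambda=\sum_{m\ge1}\frac1{m!}\,\frac1{R^{m-1}}\sum_{\substack{p_i\in\mathbb N/R\\ \sum p_i=Q}}\mathcal A_R(p|q)\prod_{i=1}^m\frac{\mathrm{tr}\,\Lambda^{-p_i}}{p_i}. \tag{6.10}
$$

Now let $R\to\infty$, with the $q_j$ tending to any prescribed positive values.

On the left, use $|f(x)|\le|\log x|\max(1,x^{1/R})$. For $R\geq4n$, the bound (3.5) is then dominated by a fixed integrable function, also after the traces are inserted. By Eq. (4.5), the normalisation has a nonzero limit. So the left side tends to the correlator in Eq. (6.1).

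On the right, the poles of $\rho$ lie at distance $|\mathrm{Im}\,\nu|$ from the real axis, and $1/\rho$ is entire. Hence Eq. (6.5) applies with constants independent of $R$. For each $m$ the summand is uniformly bounded and converges pointwise on the open simplex, so the sum over $p$ tends to the integral in Eq. (6.4).

There are at most $(RQ)^{m-1}/(m-1)!$ lattice points in the simplex. With $B=\sup_{0\le p\le Q}|\mathrm{tr}\,\Lambda^{-\zeta p}|$, the $m$-th term is therefore at most

$$
\frac CQ\;\frac{(m+\ell-1)!}{m!\,(m-1)!}\,\Big(\frac{QB}{r}\Big)^m. \tag{6.11}
$$

This is summable, so the limit may be taken term by term. This proves Eq. (6.4) for $\zeta=1$.

Next we pass to real time. For $\zeta>0$, rescaling the loop variable gives $\mathcal A(\zeta p|\zeta q)=\zeta\,\mathcal A^\zeta(p|q)$. Applying the result just proved to the momenta $\zeta q_j$, we obtain Eq. (6.4) for all $\zeta>0$.

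Both sides are holomorphic in the strip $|\mathrm{Re}\,\zeta|<1/(2Q)$. On the left, the insertions contribute at worst $x_i^{-Q|\mathrm{Re}\,\zeta|}$ near $x_i=0$, which remains integrable against the factor $x_i^{-1/2}$ and the logarithms in Eq. (3.5). On the right, a pole of $\rho(\zeta s)$ requires $\mathrm{Re}(\zeta s)\le-\frac12$, which cannot happen for $s\in[-Q,Q]$. Thus Eqs. (6.5) and (6.11) hold locally uniformly in $\zeta$. The strip contains both an interval of positive $\zeta$ and the points $\pm i$, so Eq. (6.4) holds at $\zeta=\pm i$.

It remains to recover the individual amplitudes. Let $\Lambda$ have eigenvalues $e^{T_1},\dots,e^{T_m}$, with $T_a\ge0$ and multiplicities $n_1,\dots,n_m$. Then $\mathrm{tr}\,\Lambda^{-\zeta p}=\sum_an_ae^{-\zeta pT_a}$. The right side of Eq. (6.4) extends to an entire function $G(n_1,\dots,n_m)$, for which $B\le\sum_a|n_a|$.

The poles of $\rho(\zeta s)$ have $|s|\geq|\nu|$, so for $|\nu|>2Q$ we may take $r=Q$. By Eq. (6.11), $G$ then has exponential type at most $1$ in each variable. Carlson's theorem states that an entire function of type less than $\pi$ is fixed by its values at the positive integers. Applied to each variable in turn, it shows that the matrix integrals determine $G$.

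The coefficient of $n_1\cdots n_m$ in $G$ is

$$
\int_{p_a>0}d^mp\;\delta\Big(\sum_ap_a-Q\Big)\,\frac{\mathcal A^\zeta(p|q)}{p_1\cdots p_m}\;e^{-\zeta\sum_ap_aT_a}. \tag{6.12}
$$

This is the Laplace or Fourier transform of a bounded continuous function on the open simplex, and it is entire in the $T_a$. It therefore determines $\mathcal A^\zeta(p|q)$, which completes the proof. Amplitudes at smaller $|\nu|$ follow by analytic continuation.

### 6.4 A check at rank one

Take $n=\ell=\zeta=1$ and $\Lambda=1$. The left side of Eq. (6.4) is a ratio of $\Gamma$-functions, and Stirling's formula gives

$$
\frac{\rho(Q)}{\rho(0)}=1+\frac{Q^2}{2\nu}+\frac{3Q^4-4Q^3+Q}{24\,\nu^2}+O(\nu^{-3}). \tag{6.13}
$$

From Eq. (6.8) we recover the familiar amplitudes, each up to $O(\nu^{-3})$:

$$
\mathcal A(Q|Q)=Q+\frac{Q^2(Q-1)(Q^2-Q-1)}{24\,\nu^2},\qquad
\mathcal A(p_1,p_2|Q)=\frac{p_1p_2Q}{\nu},\qquad
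\mathcal A(p_1,p_2,p_3|Q)=\frac{p_1p_2p_3\,Q(Q-1)}{\nu^2}.
$$

Their contributions to the right side of Eq. (6.4) are

$$
1+\frac{Q^4-2Q^3+Q}{24\,\nu^2},\qquad\frac{Q^2}{2\nu},\qquad\frac{Q^4-Q^3}{12\,\nu^2},
$$

and the terms with $m\geq4$ are $O(\nu^{-3})$. The sum agrees with Eq. (6.13). At order $\nu^{-2}$ the agreement requires both the torus two-point function and the sphere four-point function.

## 7. Conclusions

We have shown that the equivalence between the Normal Matrix Model and a Kontsevich-Penner model holds at every radius. Away from $R=1$ the flat measure must be replaced by the volume form of $\mathrm{tr}\,dY\,dY^{1/R}$. With this change the KP description also reaches the non-compact string, where convergent integrals of finite rank contain the exact real-time S-matrix.

Eq. (6.4) suggests a spacetime meaning for the external matrix. An eigenvalue $e^T$ of $\Lambda$ contributes the coherent state with profile $e^{-ipT}/p$. This is the bosonised form of a single fermion sent in at time $T$, the state associated with a decaying D-brane in Ref. [21]. We have not derived the measure from open string field theory on such branes, and it would be interesting to obtain the auxiliary matrix of Eq. (3.4) in that way.

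Our results concern momentum modes. Assuming T-duality, the model at radius $1/R$ computes pure winding correlators as well. A Kontsevich-type integral containing both kinds of modes remains to be found.
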